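\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\atoms}{\mathbb A}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\name}{\mathrm{name}}
\newcommand{\lst}{\mathrm{list}}

\title{Bounded-visit machines for infinite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic machines for data words that move in both directions and write on their tape, but visit each position a bounded number of times. The main results are: (a) a determinisation theorem, by which these machines recognise exactly the languages that have a nondeterministic register automaton together with their complement, and are also equivalent to linear-time one-tape Turing machines, to unambiguous and boundedly ambiguous register automata, and to protocols for many parties; (b) a corresponding class of transducers, which extends the single-use transducers, is closed under composition and has decidable equivalence; (c) a proof that this robustness is special to words: on data trees, the complement of an unambiguous register automaton need not be recognised by any register automaton.
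\end{abstract}

\section{Introduction}

Over a finite alphabet, it does not matter whether an automaton is deterministic, unambiguous or nondeterministic. One can even let it move in both directions and write on its tape, as long as it runs in linear time~\cite{Hennie}. Over an infinite alphabet, whose letters are built from atoms that can only be tested for equality, such choices do matter. The recent paper~\cite{AliceBob} lists seventeen inequivalent models, among them several variants of the register automata of Kaminski and Francez~\cite{KF}.

This raises the question of what a regular language over an infinite alphabet should be. Boja\'nczyk and Stefa\'nski~\cite{BS} gave one answer: if each register value can be used only once, then many models coincide again. Their class is small. It does not contain the language ``the first letter appears again'', which has a deterministic automaton with one register.

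In this paper we restrict the use of \emph{positions} instead. A \emph{bounded-visit machine} is deterministic, moves in both directions, and copies atoms freely between its registers and its tape, but it enters each cell a bounded number of times.

\begin{example}
The input is $u\#v$, where $u$ and $v$ are lists of pairs of atoms. View them as tables from keys to values, in which the first matching entry counts. Take the first key of $u$ and look it up in $v$, obtaining $b$. Look up $b$ in $u$, obtaining $c$. Accept if $c$ is a key of $v$.

A deterministic one-way automaton would have to remember a whole table. An unambiguous automaton can guess $b$ at the start and verify it later. A bounded-visit machine needs no guessing, since it can make a separate pass for each lookup.
\end{example}

In the example, the description of the language says in which order the atoms can be found. A nondeterministic automaton comes with no such order, and trying all candidates for a guess takes too many visits. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:languages}, says that nevertheless the following describe the same languages:
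\begin{enumerate}
\item bounded-visit machines;
\item deterministic one-tape Turing machines with atoms that run in linear time;
\item unambiguous register automata;
\item register automata of bounded ambiguity;
\item pairs of nondeterministic register automata, for the language and its complement;
\item protocols in which any number of parties stand on a line, and neighbours exchange a bounded number of messages.
\end{enumerate}
By item 5, this is the largest class that is closed under complement and contained in nondeterministic register automata. We also show that any two disjoint nondeterministic register automata are separated by a bounded-visit machine.

In Section~\ref{sec:transducers} we add outputs. We decompose the resulting functions, and show closure under composition and decidable equivalence. In Section~\ref{sec:trees} we show that both complementation and separation fail for unambiguous automata on data trees.

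The closest earlier result is due to Klin, Lasota and Toru\'nczyk~\cite{KLT}. They prove that if a language and its complement have register automata \emph{without guessing}, then the language has a deterministic register automaton. With guessing this is false, and our theorem gives the deterministic model that takes its place. Colcombet~\cite{Col} conjectured that unambiguous register automata with guessing are closed under complement and separate disjoint register automata. For words with equality atoms, both statements follow from our deterministic versions.

Boja\'nczyk, Lopez, Stefa\'nski and Yaghoubi~\cite{AliceBob} show that every unambiguous register automaton has a protocol for \emph{two} parties, and they conjecture the converse. We do not settle this conjecture. Item 6 proves the converse under the stronger assumption that one bound works for any number of parties.

The main text explains the models and reduces the determinisation results to one lemma. The remaining proofs are in the appendix.

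\section{Automata and machines with atoms}

Let $\atoms$ be a countably infinite set of \emph{atoms}. As in~\cite{BS}, a \emph{polynomial orbit-finite set} is built from $\atoms$ and singletons using finite products and disjoint unions. We write $\supp(x)$ for the set of atoms that appear in an element $x$.

An \emph{automorphism} is a permutation of $\atoms$. A set, relation or function is \emph{equivariant} if it is invariant under all automorphisms. For a finite set $S$ of atoms, the \emph{$S$-orbit} of $x$ is its orbit under the automorphisms that fix $S$ pointwise. For $S=\emptyset$ we just say \emph{orbit}. We write $[Z]_S$ for the union of the $S$-orbits that meet $Z$.

A polynomial orbit-finite set has finitely many $S$-orbits, and their number depends only on $|S|$. Thus, if $S$ has bounded size, a union of $S$-orbits can be stored as a list of the atoms in $S$ plus a bounded number of bits. All the usual operations on such sets are computable, see~\cite{SIS}.

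\paragraph{The model.} We use the Turing machines with atoms of~\cite{BKLT}, restricted to polynomial orbit-finite alphabets and state spaces.

\begin{definition}
A \emph{machine} consists of
\begin{itemize}
\item an input alphabet $\Sigma$, a work alphabet $\Gamma\supseteq\Sigma+\{\vdash,\text{blank}\}$ and a set of states $Q$, all polynomial orbit-finite;
\item an initial state that contains no atoms;
\item an equivariant transition function
\[
Q\times\Gamma\to (Q\times\Gamma\times\{\text{left},\text{right}\})+\{\text{accept},\text{reject}\}.
\]
\end{itemize}
\end{definition}

On input $a_1\cdots a_n$, cell $0$ contains $\vdash$, cells $1,\ldots,n$ contain the input, and all later cells are blank. The head starts in cell $0$ and never moves to the left of it. The boundary between cells $i$ and $i+1$ is called \emph{cut $i$}.

\paragraph{Special cases.} A machine runs in \emph{linear time} if, for some $c$, it halts on every input of length $n$ within $c(n+1)$ steps. It is a \emph{bounded-visit machine} if, for some $c$, on every input it uses only cells $0,\ldots,n+1$ and visits each of them at most $c$ times. Bounded-visit machines are closed under Boolean operations, because they can be run one after another on separate tracks.

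\paragraph{Register automata.} A \emph{register automaton} is a one-way nondeterministic automaton whose alphabet and state space are polynomial orbit-finite, and whose initial states, final states and transitions are equivariant. In particular, it may guess atoms that it has not yet seen. A run on a word of length $n$ has one state for each cut $0,\ldots,n$. The automaton has \emph{ambiguity at most $m$} if every word has at most $m$ accepting runs, and it is \emph{unambiguous} if this holds for $m=1$.

\section{Languages recognised by bounded-visit machines}
\label{sec:languages}

In this section we compare the models from the introduction. One of them still needs a definition.

\paragraph{Line protocols.} The following extends the two-party protocols of~\cite{AliceBob} to the linear networks of~\cite{Tiwari}.

\begin{definition}
A \emph{line protocol} for $L\subseteq\Sigma^*$ consists of a polynomial orbit-finite set of messages, a number $c$, and, for each $n\ge2$, strategies for parties $1,\ldots,n$. Party $i$ holds a possibly empty word $w_i$. One party is active at a time, starting with party $1$. Its strategy is an equivariant function of its word and of the messages it has received so far, with their senders. The result is a message for a neighbour, who then becomes active. Party $n$ may instead announce an answer.

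For all $w_1,\ldots,w_n$, at most $c$ messages may pass between any two neighbours, and the answer must say whether $w_1\cdots w_n\in L$.
\end{definition}

The strategies need not be computable, and they may depend on $n$ and $i$ in any way.

\paragraph{Main theorem about languages.}

\begin{theorem}\label{thm:main}
For a language $L$ over a polynomial orbit-finite alphabet, the following are equivalent:
\begin{enumerate}
\item $L$ is recognised by a bounded-visit machine;
\item $L$ is recognised by a machine that runs in linear time;
\item $L$ is recognised by an unambiguous register automaton;
\item $L$ is recognised by a register automaton of bounded ambiguity;
\item $L$ and its complement are recognised by register automata;
\item $L$ has a line protocol.
\end{enumerate}
\end{theorem}

The implication $5\Rightarrow1$ is a special case of a separation result.

\begin{theorem}\label{thm:sep}
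Given register automata $\Aa$ and $\Bb$ with disjoint languages, one can compute a bounded-visit machine that accepts all of $L(\Aa)$ and rejects all of $L(\Bb)$.
\end{theorem}

The new class is placed as follows:
\[
\text{single-use}\ \subsetneq\ \text{deterministic one-way}\ \subsetneq\ \text{bounded-visit}\ \subsetneq\ \text{nondeterministic one-way}.
\]
The standard witnesses~\cite{KF,BS} are, from left to right, ``the first letter appears again'', ``the last letter appears earlier'' and ``some letter appears twice''.

The proof of Theorem~\ref{thm:main} consists of two cycles:
\[
1\xrightarrow{\text{special case}}2\xrightarrow{\text{Section~\ref{sec:crossing}}}3\xrightarrow{\text{special case}}4\xrightarrow{\text{Section~\ref{sec:det}}}1,
\]
\[
1\xrightarrow{\text{Appendix~\ref{ap:protocols}}}6\xrightarrow{\text{Appendix~\ref{ap:protocols}}}5\xrightarrow{\text{Section~\ref{sec:det}}}1.
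\]
The difficult steps are the two that end in item 1.

\subsection{From register automata to bounded-visit machines}
\label{sec:det}

Let $\Aa$ and $\Bb$ be register automata over the same alphabet. A run of $\Aa$ and a run of $\Bb$ on the same word \emph{diverge} if, at some cut, the state of $\Bb$ contains an atom that is not in the state of $\Aa$.

\begin{lemma}[Annotation Lemma]\label{lem:annotation}
Given $\Aa$ and $\Bb$, one can compute a bounded-visit machine with the following behaviour. On an input $w$ of length $n$, it writes sets of atoms $S_0,\ldots,S_n$ of bounded size in cells $0,\ldots,n$, and gives one of three verdicts.
\begin{itemize}
\item ``Not $\Aa$''. In this case $w\notin L(\Aa)$.
\item ``Not $\Bb$''. In this case $w\notin L(\Bb)$.
\item ``Both''. In this case $L(\Aa)\cap L(\Bb)\neq\emptyset$, and at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Bb$ has an accepting run on $w$ whose state at each cut $i$ uses only atoms from $S_i$;
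\item[(b)] on some word, $\Aa$ and $\Bb$ have accepting runs that diverge.
\end{enumerate}
\end{itemize}
\end{lemma}

The lemma is proved in Appendices~\ref{ap:trees} and~\ref{ap:annotation}. The idea is that the machine carries an atom across a cut only when some family of states cannot avoid a small set containing it. If both automata survive this process, then each has so much freedom in its remaining atoms that they can avoid each other. This gives a word, usually different from $w$, which they both accept.

Here we show how the lemma is used.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The languages are disjoint, so the verdict is never ``both''. Accept exactly when the verdict is ``not $\Bb$''.
\end{proof}

\begin{corollary}\label{cor:rigid}
Suppose that no two accepting runs of $\Aa$ on the same word diverge. Then a bounded-visit machine recognises $L(\Aa)$, and writes an accepting run on its tape whenever there is one.
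\end{corollary}

\begin{proof}
Apply the lemma with $\Bb=\Aa$. Case (b) is impossible, so the verdict is ``both'' exactly when the input is accepted, and then (a) holds. There are boundedly many states that use only atoms from $S_i$, and the list that stores $S_i$ orders them. One pass to the right computes the states that are reachable through such states. One pass to the left selects an accepting run.
\end{proof}

\begin{proof}[Proof of $4\Rightarrow1$ in Theorem~\ref{thm:main}]
We use induction on a bound $m$ for the ambiguity of $\Aa$. For $m=0$ the language is empty. Otherwise, let $\Aa_m$ simulate $m$ accepting runs of $\Aa$ and check that they are pairwise different. Two accepting runs of $\Aa_m$ on the same word consist of the same $m$ runs of $\Aa$, possibly in a different order, so they do not diverge. By Corollary~\ref{cor:rigid}, $L(\Aa_m)$ has a bounded-visit machine.

The complement of $L(\Aa_m)$ then has one as well, and so it has an unambiguous automaton, by Section~\ref{sec:crossing}. The product of this automaton with $\Aa$ recognises $L(\Aa)\setminus L(\Aa_m)$ and has ambiguity at most $m-1$. Apply the induction assumption and take the union.
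\end{proof}

\subsection{From linear time to unambiguous automata}
\label{sec:crossing}

We prove $2\Rightarrow3$ by Hennie's crossing sequence argument~\cite{Hennie}, counting orbits of sequences instead of sequences.

Fix a linear-time machine. After adding one pass, we may assume that it always halts to the right of the input. Let its running time be at most $c(n+1)$. The \emph{crossing sequence} at a cut is the list of states in which the head crosses it.

Let $s,s'$ be lists of states. Call $(s,a,s')$ \emph{consistent} if the following experiment succeeds. A cell containing $a$ is entered from the left in the first state of $s$. The list $s$ belongs to the left side of the cell, and $s'$ to the right side. Whenever the machine leaves the cell, its state must be the next unused entry on that side, and it re-enters in the entry after that. The experiment must end with the machine leaving to the right, with both lists used up.

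In the same way, call a list \emph{initial} if it passes the experiment for cell $0$, started in the initial state. Call it \emph{final} if it passes the experiment for the blank part of the tape, which must end with the machine halting and the list used up. All three notions are equivariant.

On input $a_1\cdots a_n$, the crossing sequences are the only lists $s_0,\ldots,s_n$ such that $s_0$ is initial, all $(s_{i-1},a_i,s_i)$ are consistent, and $s_n$ is final. Indeed, the real computation follows the experiments step by step. It can end only by halting with $s_n$ used up, and if $s_i$ is used up then so is $s_{i-1}$.

\begin{claim}
The crossing sequences at cuts $0,\ldots,n$ have length bounded independently of the input.
\end{claim}

\begin{proof}
Take a shortest input that has a crossing sequence of length at least $\ell$, say at cut $h$. If $i<j$ and $\pi(s_j)=s_i$ for an automorphism $\pi$, then the input $a_1\cdots a_i\,\pi(a_{j+1}\cdots a_n)$ has crossing sequences
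\[
s_0,\ldots,s_i,\pi(s_{j+1}),\ldots,\pi(s_n).
\]
By minimality, this cannot happen with $j\le h$ or with $h\le i$. Hence each orbit occurs at most twice among $s_0,\ldots,s_n$. At least half of these sequences have length at most $2c$. If $o$ is the number of orbits of such short sequences, then $n+1\le4o$, and so $\ell\le4oc$.
\end{proof}

The unambiguous automaton has as states the lists whose length is within this bound. Its transitions are the consistent triples. It starts in an initial list, and accepts in a final list whose experiment ends with acceptance.

\section{Bounded-visit transducers}
\label{sec:transducers}

A \emph{bounded-visit transducer} is a bounded-visit machine in which every transition also appends a word to the output. The output alphabet is polynomial orbit-finite, and the appended word is an equivariant function of the state and the scanned letter.

A \emph{relabelling} is a total length-preserving function $\Sigma^*\to\Delta^*$ whose graph, seen as a language over $\Sigma\times\Delta$, is recognised by a register automaton. The automaton may guess, and its ambiguity may be unbounded.

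\begin{example}
The function that replaces every letter by the first letter is a relabelling. It is not computed by a single-use two-way transducer. If it were, then we could compute it in parallel with the identity and recognise ``the first letter appears again'' by an orbit-finite monoid; more directly, in the streaming model of~\cite[Section~5]{BS}, which is equivalent to these transducers, an input atom that occurs once is output a bounded number of times.
\end{example}

Recall from~\cite{BS} that \emph{map reverse} and \emph{map duplicate} reverse and duplicate, respectively, each block between two consecutive separators.

\begin{theorem}\label{thm:transducers}
For a total function $f$ between words over polynomial orbit-finite alphabets, the following are equivalent:
\begin{enumerate}
\item $f$ is computed by a bounded-visit transducer;
\item $f$ is a relabelling followed by a single-use two-way transducer;
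\item $f$ is a composition of relabellings, equivariant homomorphisms, map reverse and map duplicate.
\end{enumerate}
Equivalence of bounded-visit transducers, given with their bounds, is decidable.
\end{theorem}

In particular, these functions are closed under composition. They include the single-use two-way transducers and all total deterministic one-way register transducers. The proof is in Appendix~\ref{ap:transducers}. Its main step is to compute a relabelling deterministically, which uses both Theorem~\ref{thm:sep} and Corollary~\ref{cor:rigid}.

\section{Data trees}
\label{sec:trees}

A \emph{register tree automaton} is a nondeterministic automaton on finite binary trees whose alphabet and state space are polynomial orbit-finite, and whose other components are equivariant. By Theorems~\ref{thm:main} and~\ref{thm:sep}, unambiguous automata on words are closed under complement and separate disjoint register automata. Neither property survives on trees.

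\begin{theorem}\label{thm:trees}
\leavevmode
\begin{enumerate}
\item There is an unambiguous register tree automaton whose complement is not recognised by any register tree automaton.
\item There are register tree automata with disjoint languages $P$ and $R$ such that no unambiguous register tree automaton accepts all of $P$ and rejects all of $R$.
\end{enumerate}
\end{theorem}

Hence no model that is closed under complement can be equivalent to unambiguous register automata on trees. The proof is in Appendix~\ref{ap:datatrees}.

\appendix

\section{Voting trees}
\label{ap:trees}

This appendix proves the combinatorial result behind the Annotation Lemma. Fix two polynomial orbit-finite sets, whose elements we call \emph{rows} and \emph{columns}, and an equivariant relation ``the column $y$ \emph{covers} the row $x$''. If the relation fails, we say that $y$ \emph{misses} $x$. Let $k\ge1$ bound the number of atoms in a row or a column, and put
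\[
r_j=k(j+1)^{k+1}+1 .
\]

\begin{definition}
A \emph{voting tree} is a finite tree whose leaves are labelled by columns, and in which each inner node at depth $j$ has exactly $r_j$ children. The root has depth $0$. A leaf \emph{accepts} a row if its label covers the row. An inner node accepts a row if all but at most $k$ of its children do. The tree accepts a row if its root does.
\end{definition}

\begin{lemma}[Compression Lemma]\label{lem:compress}
One can compute a number $D$ with the following property. For every voting tree $t$ there is a voting tree of depth at most $D$ that uses only labels from $t$ and accepts every row accepted by $t$.
\end{lemma}

\subsection{Sunflowers}

We start with a criterion for two pairs to be in the same orbit.

\begin{lemma}\label{lem:orbit}
Let $C\subseteq\supp(x)$ and $C'\subseteq\supp(y)$. Suppose that $x'$ is in the $C$-orbit of $x$, that $y'$ is in the $C'$-orbit of $y$, and that both $\supp(x)\cap\supp(y)$ and $\supp(x')\cap\supp(y')$ are contained in $C\cap C'$. Then $(x,y)$ and $(x',y')$ are in the same orbit.
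\end{lemma}

\begin{proof}
Take the two automorphisms, and restrict them to $\supp(x)$ and $\supp(y)$, respectively. Their domains meet exactly in $C\cap C'$, so do their ranges, and both are the identity there. Their union is therefore a finite injection, which extends to an automorphism.
\end{proof}

A sequence of columns is a \emph{sunflower}, in the spirit of~\cite{ER}, if there is a set $C$ such that all members contain the atoms of $C$, all are in the same $C$-orbit, and their \emph{petals} $\supp(y)\setminus C$ are pairwise disjoint. A constant sequence is a sunflower with empty petals. Lemma~\ref{lem:orbit} gives the following property of a sunflower and a row $x$:
\begin{itemize}
\item[(*)] At most $k$ petals meet $\supp(x)$. The remaining members either all cover $x$ or all miss $x$.
\end{itemize}
In particular, a row cannot be covered by $k+1$ members and also missed by $k+1$ members.

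The next lemma finds a sunflower that is long compared with its own first few indices. This kind of largeness comes from Paris and Harrington~\cite{PH}.

\begin{lemma}\label{lem:large}
One can compute $D$ such that every sequence of columns $y_0,\ldots,y_{D-1}$ contains a sunflower with indices $i_1<\cdots<i_s$, where $s\ge3k+2$, and $s\ge r_j$ for $j=i_{3k+2}$.
\end{lemma}

\begin{proof}
Every infinite sequence of columns contains an infinite sunflower. First pass to a subsequence within one orbit, so that all members are tuples with the same equality pattern. Then make each coordinate constant or injective, and let $C$ consist of the constant values. Each atom outside $C$ now occurs in finitely many members, so a further subsequence has disjoint petals.

Call a sequence \emph{bad} if it contains no sunflower as in the statement. Bad sequences are closed under prefixes and automorphisms, and there are finitely many orbits of sequences of each length. If there were arbitrarily long bad sequences, K\"onig's lemma would give an infinite one. A long enough initial part of its infinite sunflower is a contradiction. The number $D$ is found by testing all orbits of sequences, for one length after another.
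\end{proof}

\subsection{Proof of the Compression Lemma}

Take $D$ from Lemma~\ref{lem:large}. Among the voting trees that use only labels from $t$ and accept every row accepted by $t$, choose one with the fewest nodes. Suppose that its depth exceeds $D$. Then it has a path $u_0,\ldots,u_D$ of inner nodes that starts at the root. Let $E_j$ be the set of rows accepted by all of $u_0,\ldots,u_j$, so that
\[
E_0\supseteq E_1\supseteq\cdots\supseteq E_D .
\]
We will replace the subtree of some $u_j$ by a smaller one.

Any set of at most $j^{k+1}$ rows from $E_j$ is covered by a single leaf label. To find it, descend from $u_j$. If an inner node accepts all these rows, then at most $kj^{k+1}$ of its children reject one of them, and the node has more children than that.

We choose leaf labels $y_0,\ldots,y_{D-1}$ in this order, together with certain rows $x_I$.
\begin{itemize}
\item Let $I$ be a set of $k+1$ indices whose columns have been chosen. If some row of $E_0$ is missed by all $y_i$ with $i\in I$, let $x_I$ be such a row that belongs to as many of $E_0,\ldots,E_D$ as possible.
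\item Let $y_j$ cover all rows $x_I$ with $I\subseteq\{0,\ldots,j-1\}$ and $x_I\in E_j$. There are at most $j^{k+1}$ such rows, so this is possible.
\end{itemize}
Take the sunflower $i_1<\cdots<i_s$ from Lemma~\ref{lem:large}, and put $j=i_{3k+2}$.

\begin{claim}
Every row of $E_j$ is missed by at most $k$ members of the sunflower.
\end{claim}

\begin{proof}
Suppose that $x\in E_j$ is missed by more. By (*), it is missed by all but at most $k$ members. So there is a set $I\subseteq\{i_1,\ldots,i_{2k+1}\}$ of $k+1$ indices whose columns all miss $x$. Hence $x_I$ is defined, and by its choice it belongs to $E_j$. It therefore belongs to $E_l$ for all $l\le j$, and so it is covered by the $k+1$ members with indices $i_{2k+2},\ldots,i_{3k+2}$. It is also missed by the $k+1$ members with indices in $I$. This contradicts (*).
\end{proof}

Replace the children of $u_j$ by $r_j$ leaves, labelled by the first $r_j$ members of the sunflower. The new tree is smaller, because $u_{j+1}$ was an inner node. Consider a row accepted by the old tree. If it is in $E_j$, then $u_j$ still accepts it by the claim, and so does the root. Otherwise, let $u_l$ be the first node on the path that rejected it, so $1\le l\le j$. Then $u_{l-1}$ accepted the row without the vote of $u_l$, and its other children have not changed. Again the root still accepts. This contradicts minimality, and proves the lemma. \qed

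\section{Proof of the Annotation Lemma}
\label{ap:annotation}

Fix $\Aa$ and $\Bb$, and let $k\ge1$ bound the number of atoms in their states. We apply Appendix~\ref{ap:trees} as follows. The rows are the states of $\Aa$. The columns are pairs $(y,b)$, where $y$ is a state of $\Bb$ and $b\in\{0,1\}$.
\begin{itemize}
\item $(y,0)$ covers $x$ if some word has accepting runs from $x$ and from $y$.
\item $(y,1)$ covers $x$ if some word has accepting runs from $x$ and from $y$ that diverge.
\end{itemize}
This relation is equivariant. Take $D$ from the Compression Lemma and define
\[
N=r_0r_1\cdots r_D,\qquad K=kN,\qquad M=(K+1)(k+1).
\]
A voting tree of depth at most $D$ has at most $N$ leaves, and so its labels contain at most $K$ atoms.

In Section~\ref{sec:stable} we define stable annotations. In Section~\ref{sec:compute} we compute one with a bounded-visit machine, and in Section~\ref{sec:verdict} we read off the verdict.

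\subsection{Stable annotations}
\label{sec:stable}

An \emph{annotation} of $a_1\cdots a_n$ assigns to each cut $i\in\{0,\ldots,n\}$ a set $X_i$ of states of $\Aa$, a set $Y_i$ of states of $\Bb$, and finite sets of atoms
\[
\emptyset=S_i^0\subseteq S_i^1\subseteq\cdots\subseteq S_i^M=S_i .
\]
For $0\le m<M$, we call $S_i^{m+1}\setminus S_i^m$ \emph{layer $m$} of the cut. The set $X_i$ will approximate the states from which $\Aa$ accepts the suffix, and $Y_i$ the states that $\Bb$ reaches on the prefix. Define
\begin{align*}
X_n^+&=\text{the final states of }\Aa, & X_{i-1}^+&=\{x: x\xrightarrow{a_i}x'\text{ for some }x'\in X_i\},\\
Y_0^-&=\text{the initial states of }\Bb, & Y_i^-&=\{y: y'\xrightarrow{a_i}y\text{ for some }y'\in Y_{i-1}\}.
\end{align*}

\begin{definition}
Let $Z$ be $X_i^+$ or $Y_i^-$. A \emph{bottleneck} of $Z$ is a triple $(m,q,T)$ such that $q\in Z$ has no atom in layer $m$ of cut $i$ and, for $C=\supp(q)\cap S_i^m$:
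\begin{itemize}
\item $T$ is a set of at most $K$ atoms that is disjoint from $C$;
\item every element of $Z$ in the $C$-orbit of $q$ contains an atom from $T$.
\end{itemize}
An annotation is \emph{stable} if, for every $i$, the sets $X_i^+$ and $Y_i^-$ have no bottlenecks, and
\[
X_i=[X_i^+]_{S_i},\qquad Y_i=[Y_i^-]_{S_i}.
\]
\end{definition}

We use the absence of bottlenecks in the following form.

\begin{lemma}\label{lem:avoid}
In a stable annotation, let $Z$ be $X_i^+$ or $Y_i^-$. Let $q\in[Z]_{S_i}$ have no atom in layer $m$, and let $C=\supp(q)\cap S_i^m$. For every set $T$ of at most $K$ atoms, some $q'\in Z$ in the $C$-orbit of $q$ satisfies $\supp(q')\cap T\subseteq C$.
\end{lemma}

\begin{proof}
Take $q_0\in Z$ in the $S_i$-orbit of $q$. It has the same atoms from $S_i$ as $q$, and the same $C$-orbit. If there were no $q'$, then $(m,q_0,T\setminus C)$ would be a bottleneck.
\end{proof}

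\subsection{Computing a stable annotation}
\label{sec:compute}

\begin{lemma}
A bounded-visit machine computes a stable annotation in which the sets $S_i$ have bounded size.
\end{lemma}

\begin{proof}
The algorithm is a form of constraint propagation. Initially all $S_i^m$ are empty, and $X_i,Y_i$ contain all states. There are three kinds of update at cut $i$.
\begin{enumerate}
\item If $X_i\neq[X_i^+]_{S_i}$, replace $X_i$ by $[X_i^+]_{S_i}$.
\item If $Y_i\neq[Y_i^-]_{S_i}$, replace $Y_i$ by $[Y_i^-]_{S_i}$.
\item If $X_i^+$ or $Y_i^-$ has a bottleneck $(m,q,T)$, add $T$ to each of $S_i^{m+1},\ldots,S_i^M$.
\end{enumerate}
The annotation is stable when no update applies.

The sets of atoms only grow. The inclusion $X_i\supseteq[X_i^+]_{S_i}$ holds initially. It is preserved, because its right side shrinks when $X_{i+1}$ shrinks or $S_i$ grows. Hence $X_i$ and $X_i^+$ only shrink, and likewise $Y_i$ and $Y_i^-$.

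\smallskip\noindent\emph{Each cut is updated a bounded number of times.}
Fix $i$, and let $Z$ be one of $X_i^+$ and $Y_i^-$. Define the \emph{type} of a bottleneck $(m,q,T)$ to consist of $m$, the set $C$, and the $C$-orbit of $q$. We show that no type is used twice for $Z$.

Suppose that $(m,q,T)$ is used, and that later there is a bottleneck $(m,q',T')$ of the same type. Since $Z$ only shrinks, $q'$ was already in $Z$ at the earlier time, so it contains an atom of $T$. This atom is now in $S_i^{m+1}$. As $q'$ has no atom in layer $m$, the atom is in $\supp(q')\cap S_i^m=C$. But $T$ is disjoint from $C$.

Atoms enter $S_i^{m+1}$ only through bottlenecks whose first component is at most $m$. For these, $C$ is contained in $S_i^m$, so the number of their types is bounded in terms of $|S_i^m|$. Each adds at most $K$ atoms. Since $S_i^0$ is empty, induction on $m$ bounds all $|S_i^m|$, and the number of updates of the third kind.

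At any time, all past values of $X_i$ are unions of $S_i$-orbits, and they form a decreasing chain. So the number of updates of the first kind is bounded too, and similarly for the second kind. None of these bounds depends on the input or on the order of updates.

\smallskip\noindent\emph{Updates are local and deterministic.}
Cell $i$ stores its input letter and the annotation of cut $i$. By the bounds above, a polynomial orbit-finite work alphabet suffices. The sets $X_i^+$ and $Y_i^-$ are determined by cells $i-1,i,i+1$. Let $U$ be the set of atoms in these cells.

If $(m,q,T)$ is a bottleneck of $Z$, then so is $(m,q,T\cap U)$. Otherwise, some element of $Z$ in the $C$-orbit of $q$ avoids $T\cap U$. An automorphism that fixes $U$ can move its atoms from outside $U$ away from $T$. This automorphism preserves $Z$ and the $C$-orbit, so the result contradicts the assumption on $T$.

Thus it is enough to consider updates that use atoms of $U$. Refer to these atoms by their first positions in the three cells, and choose the first applicable update in a fixed order. This choice is equivariant and computable.

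\smallskip\noindent\emph{The order of updates.}
The machine maintains a current cut $i$, initially $0$. If an update applies at $i$, it performs one and goes to $\max(i-1,0)$. Otherwise it goes to $i+1$. It stops on reaching $n+1$. An update at $i$ affects only the conditions at $i-1,i,i+1$. So no update ever applies to the left of the current cut, and the final annotation is stable.

Each move from $i$ to $i-1$ follows an update at $i$, so there are boundedly many such moves. Moves from $i-1$ to $i$ exceed them by at most one. Hence each cut is current a bounded number of times, and each time only the neighbouring cells are inspected.
\end{proof}

\subsection{The verdict}
\label{sec:verdict}

Consider a stable annotation of $w=a_1\cdots a_n$. By induction from the right, the state at cut $i$ of any accepting run of $\Aa$ on $w$ belongs to $X_i$. By induction from the left, the same holds for $\Bb$ and $Y_i$. The machine answers ``not $\Aa$'' if $X_0$ has no initial state. Failing that, it answers ``not $\Bb$'' if $Y_n$ has no final state. These verdicts are correct. In the remaining case it answers ``both'', which we now justify.

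We move a voting tree from right to left through the word, proving two statements for each cut.
\begin{itemize}
\item[$(R_i)$] Some voting tree of depth at most $D$ accepts all of $X_i^+$, and has labels in $Y_i\times\{0,1\}$. For each label $(y,0)$, there is an accepting run from $y$ on $a_{i+1}\cdots a_n$ whose state at each cut $j>i$ uses only atoms from $S_j$.
\item[$(L_i)$] Some voting tree of depth at most $D$ accepts all of $X_i$, and has labels in $Y_i^-\times\{0,1\}$. For each label $(y,0)$, there is a run as above, and also $\supp(y)\subseteq S_i$.
\end{itemize}

Statement $(L_0)$ finishes the proof. Indeed, the tree accepts an initial state $x\in X_0$. Every inner node has more than $k$ children, so some label $(y,b)$ covers $x$. The state $y$ is initial. Hence the languages of $\Aa$ and $\Bb$ intersect. If $b=0$ we get case (a) of the Annotation Lemma, and if $b=1$ we get case (b).

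For $(R_n)$, take a single leaf $(y,0)$, where $y\in Y_n$ is final. It covers all final states of $\Aa$, thanks to the empty word.

\begin{claim}
For $i>0$, statement $(L_i)$ implies $(R_{i-1})$.
\end{claim}

\begin{proof}
Replace each label $(y,b)$ by $(y',b)$, where $y'\in Y_{i-1}$ and $y'\xrightarrow{a_i}y$. Every $x'\in X_{i-1}^+$ has a transition over $a_i$ to some $x\in X_i$. If $(y,b)$ covers $x$, then $(y',b)$ covers $x'$, by prepending $a_i$ to the witnessing word. So the new tree accepts $x'$. The runs for the labels $(y',0)$ are obtained by prepending the chosen transitions.
\end{proof}

\begin{claim}
Statement $(R_i)$ implies $(L_i)$.
\end{claim}

\begin{proof}
Let $T$ be the set of atoms in the labels of the tree from $(R_i)$. It has at most $K$ elements. Since $M=(K+1)(k+1)$, there are $k+1$ consecutive layers
\[
m_0,\ m_0+1,\ \ldots,\ m_0+k
\]
of cut $i$ that are disjoint from $T$. For a label $(y,b)$, put $C_y=\supp(y)\cap S_i^{m_0}$. Then $C_y=\supp(y)\cap S_i^m$ for each of these $k+1$ values of $m$.

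\smallskip\noindent\emph{The new tree.}
Consider a leaf at depth $j$ with label $(y,b)$. Apply Lemma~\ref{lem:avoid} repeatedly, each time avoiding the atoms used before. As $kr_j\le K$, this gives states
\[
y^1,\ldots,y^{r_j}\in Y_i^-
\]
in the $C_y$-orbit of $y$, whose petals $\supp(y^l)\setminus C_y$ are pairwise disjoint. Attach them to the leaf as children, with the following bits. If the petals are empty, then all $y^l$ are equal to $y$, and $\supp(y)\subseteq S_i$; in this case the children keep the bit $b$. Otherwise they get the bit $1$. After doing this for all leaves, the labels satisfy the conditions in $(L_i)$.

\smallskip\noindent\emph{The new tree accepts every $x\in X_i$.}
The state $x$ has at most $k$ atoms, so it has no atom in one of our $k+1$ layers, say $m$. Put $C_x=\supp(x)\cap S_i^m$. Lemma~\ref{lem:avoid} gives a state $x'\in X_i^+$ in the $C_x$-orbit of $x$ such that $\supp(x')\cap T\subseteq C_x$. The old tree accepts $x'$. It is therefore enough to show that if an old label $(y,b)$ covers $x'$, then all but at most $k$ of its new children cover $x$.

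At most $k$ petals meet $\supp(x)$. Take a child $y^l$ whose petal does not. Both $C_x$ and $C_y$ are contained in $S_i^m$, and so
\begin{align*}
\supp(x')\cap\supp(y)&\subseteq C_x\cap\supp(y)=C_x\cap C_y,\\
\supp(x)\cap\supp(y^l)&\subseteq\supp(x)\cap C_y=C_x\cap C_y.
\end{align*}
By Lemma~\ref{lem:orbit}, the pairs $(x',y)$ and $(x,y^l)$ are in the same orbit. Hence $(y^l,b)$ covers $x$. If the petal is nonempty, then $y^l$ has an atom that is not in $x$. Any two runs from these states then diverge at once, so $(y^l,1)$ covers $x$ as well.

The new tree may have depth $D+1$. The Compression Lemma brings the depth back to at most $D$, without losing accepted rows or introducing new labels.
\end{proof}

This completes the proof of the Annotation Lemma. \qed

\section{Line protocols}
\label{ap:protocols}

We prove the two remaining implications of Theorem~\ref{thm:main}.

For $1\Rightarrow6$, let the machine halt in cell $n+1$. Each party simulates the machine on its own cells, and sends the state to a neighbour when the head leaves. The first party also owns cell $0$, and the last party owns the blank cell. A party with no cells forwards what it receives.

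For $6\Rightarrow5$, it is enough to find a register automaton for $L$, because a protocol can be complemented. A \emph{transcript} is a list of at most $c$ messages. Transcripts form a polynomial orbit-finite set. Let $d$ bound the number of atoms in a transcript.

\paragraph{The automaton.} We use the protocol for two parties. For a transcript $t$, let $U_t$ be the set of words on which party $1$ behaves according to $t$. Let $V_t$ be the set of words on which party $2$ behaves according to $t$ and then rejects. These families are equivariant, and
\[
uv\notin L\quad\text{iff}\quad u\in U_t\text{ and }v\in V_t\text{ for some }t.
\]
A state of the automaton consists of a list $S$ of at most $d$ atoms and a union $Z$ of $S$-orbits of transcripts. It represents the language
\[
W_Z=\Sigma^*\setminus\bigcup_{t\in Z}V_t .
\]
The state is initial if $W_Z\subseteq L$, and final if $W_Z$ contains the empty word. There is a transition over $a$ from $(S,Z)$ to $(S',Z')$ if $aW_{Z'}\subseteq W_Z$. These conditions are equivariant, and they ensure that every accepted word is in $L$.

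Observe that if a language $U$ is a union of $S$-orbits, with $|S|\le d$, then $\{v:Uv\subseteq L\}$ is represented by a state. One takes $Z=\{t:U_t\cap U\neq\emptyset\}$.

\paragraph{Every word of $L$ is accepted.} Let $a_1\cdots a_n\in L$. Run the protocol for $n+2$ parties, holding $\varepsilon,a_1,\ldots,a_n,\varepsilon$. Let $S_i$ be the set of atoms in the transcript at cut $i$. Define
\[
P_0=\{\varepsilon\},\qquad P_i=[P_{i-1}a_i]_{S_i}.
\]
By induction, each word of $P_i$ has the form $\pi_1(a_1)\cdots\pi_i(a_i)$, where the automorphisms $\pi_j$ and $\pi_{j+1}$ agree on $S_j$, and $\pi_i$ fixes $S_i$.

Take such a word for $i=n$. Apply $\pi_j$ to the letter and the messages of the party holding $a_j$, and treat each of the two outer parties like its neighbour. Neighbours still agree on their messages. By equivariance, the result is an accepting execution of the protocol on the new word. Hence $P_n\subseteq L$, which is also true for $n=0$. It follows that states representing the languages $\{v:P_iv\subseteq L\}$, for $i=0,\ldots,n$, form an accepting run. \qed

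\section{Equivalence of the transducer models}
\label{ap:transducers}

We prove Theorem~\ref{thm:transducers}, starting with two lemmas.

\begin{lemma}\label{lem:relabel}
Every relabelling is computed by a bounded-visit transducer.
\end{lemma}

\begin{proof}
The complement of the graph is recognised by a register automaton, which guesses the true output and checks that it differs from the given one. By Theorem~\ref{thm:main}, the graph has an unambiguous automaton over $\Sigma\times\Delta$. Turn it into an automaton over $\Sigma$, which guesses each output letter and stores it in the next state. Every word has exactly one accepting run, and this run contains the output. Corollary~\ref{cor:rigid} computes the run.
\end{proof}

\begin{lemma}\label{lem:compose}
Bounded-visit transducers are closed under composition.
\end{lemma}

\begin{proof}
Run the first transducer without printing. Record in each cell its visits, the output of each visit, and the direction and number of the preceding visit in the neighbouring cell. This is a bounded amount of data per cell, and it lets a machine walk along the recorded computation in both directions.

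Now simulate the second transducer, keeping each of its cells with the visit that produced the corresponding letter. Its two end cells are kept with the first and last visits. Each recorded step is traversed only when the second transducer crosses one particular cut of its own tape, so it is traversed a bounded number of times.
\end{proof}

\paragraph{$3\Rightarrow1$.} Homomorphisms, map reverse and map duplicate are computed with a bounded number of passes over each block. Apply Lemmas~\ref{lem:relabel} and~\ref{lem:compose}.

\paragraph{$1\Rightarrow2$.} Decorate each letter with the crossing sequences on both of its sides. By Section~\ref{sec:crossing}, this is a relabelling. A decorated letter determines all visits to its cell and their outputs. The first and last letters also determine the visits to the end cells.

A two-way transducer follows the computation, keeping only a direction and an index into a crossing sequence. For each output letter, it loads the necessary atoms from the current input letter and prints them at once. This respects the single-use restriction. The output for the empty word contains no atoms and is built in. To make the transducer total, let it stop at any mismatch between neighbouring lengths, directions or indices. It cannot loop, since it uses the entries at each cut in increasing order.

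\paragraph{$2\Rightarrow3$.} By~\cite[Section~5]{BS}, every total function computed by a single-use two-way transducer is a composition of single-use Mealy machines, equivariant homomorphisms, map reverse and map duplicate. Single-use Mealy machines are relabellings.

\paragraph{Deciding equivalence.} We adapt Gurari's counting argument~\cite{Gurari}. Let both transducers end their outputs with a new symbol. They are inequivalent exactly when, for some input, their outputs have different letters at the same position.

A register automaton guesses the crossing sequences of both computations, and marks one output letter in each. It checks with its registers that the two marked letters differ. It also guesses, for each entry of a crossing sequence, whether it comes before or after the mark, and verifies this cell by cell. Give each transition an integer weight: the number of letters output in this cell before the mark by the first transducer, minus the same number for the second. The end cells contribute initial and final weights. We need to decide if some accepting run has weight $0$.

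The weights are equivariant. Consider the finite graph whose vertices are orbits of states and whose edges are orbits of transitions. Every path in this graph lifts to a run, by renaming the transitions one after another. So the question is whether a finite graph with integer weights has an accepting path of weight $0$. This is decidable by Parikh's theorem. \qed

\section{Proof of Theorem~\ref{thm:trees}}
\label{ap:datatrees}

We describe the inputs as ordered unranked trees, encoded as binary trees using first child and next sibling. Lists are encoded so that each list is a separate binary subtree. By equivariance, runs have the following property.
\begin{itemize}
\item[($\dagger$)] If an accepting run has state $q$ at the top of a list, and the atoms $a,b$ do not appear in $q$, then swapping $a$ and $b$ inside the list gives another accepted tree. Its run is unchanged outside the list, and still has $q$ at the top of the list.
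\end{itemize}

\subsection{Paths and barriers}

A \emph{gadget} is an unranked tree in which each node $v$ has an atom $\name(v)$ and an attached list of atoms $\lst(v)$. The lists do not count as nodes of the gadget. We consider a node to be below itself.

\begin{definition}
A \emph{good path} in a gadget is a root-to-leaf path $v_0,\ldots,v_d$ such that, for each $j<d$:
\begin{itemize}
\item $\name(v_{j+1})$ appears in $\lst(v_j)$;
\item $\name(v_j)$ does not appear in the list of any leaf that is below $v_j$ but not below $v_{j+1}$.
\end{itemize}
A \emph{barrier} consists of a set $X$ of inner nodes that meets each root-to-leaf path exactly once, and of a leaf $\ell_v$ below each $v\in X$, such that:
\begin{itemize}
\item $\name(v)$ appears in $\lst(\ell_v)$;
\item the name of the child of $v$ that leads to $\ell_v$ does not appear in $\lst(v)$.
\end{itemize}
\end{definition}

Let $P$ be the set of gadgets with a good path, and $R$ the set of gadgets with a barrier. These sets are disjoint. Indeed, a good path meets $X$ in some node $v=v_j$. If $\ell_v$ is below $v_{j+1}$, the two definitions disagree about $\lst(v)$. Otherwise they disagree about $\lst(\ell_v)$.

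We identify a good path with its set of nodes, and a barrier with the set $X\cup\{\ell_v:v\in X\}$.

\begin{lemma}\label{lem:check}
Given a gadget with a distinguished set of nodes, an unambiguous register tree automaton can check that this set is a good path. The same holds for barriers.
\end{lemma}

\begin{proof}
The shape of the set is checked by a deterministic bottom-up automaton without atoms. For a path, each inner node on it stores the name of its successor, and each node off it stores the name of its lowest ancestor on the path. For a barrier, the nodes from $v\in X$ down to $\ell_v$ store $\name(v)$, and $v$ also stores the name of the child that leads to $\ell_v$.

These atoms are determined by the input. They are verified by equality tests between neighbouring nodes, after being passed along the chains of siblings. Each list is searched deterministically for at most one stored atom.
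\end{proof}

By guessing the set of nodes, we get register tree automata for $P$ and $R$.

A gadget is \emph{$k$-hard} if every leaf has $k+1$ proper ancestors, every inner node has $2k+2$ children, every list has $2k+2$ entries, and all names and list entries are pairwise different. It has neither a good path nor a barrier. To \emph{insert} a name into a list means to replace one of its entries by this name, which is a swap as in ($\dagger$).

\begin{lemma}\label{lem:plant}
Consider an accepting run of an automaton with at most $k$ atoms per state, on a tree that contains a $k$-hard gadget. Using insertions allowed by ($\dagger$), one can give the gadget a good path. Alternatively, one can give it a barrier.
\end{lemma}

\begin{proof}
Let $S_v$ be the set of atoms in the state at the top of $\lst(v)$. This list has an entry outside $S_v$, so any one name outside $S_v$ can be inserted into it.

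For a good path, start at the root. At an inner node $v$, choose a child whose name is not in $S_v$, insert this name into $\lst(v)$, and continue with the child. The lists of the leaves still contain no names, so the path is good.

For a barrier, call an inner node $v$ \emph{free} if $\name(v)\notin S_\ell$ for some leaf $\ell$ below it. A leaf $\ell$ has $k+1$ proper ancestors and $|S_\ell|\le k$, so one of these ancestors is free. Let $X$ be the set of free nodes that have no free proper ancestor. For $v\in X$, choose a leaf $\ell_v$ that witnesses its freedom, and insert $\name(v)$ into $\lst(\ell_v)$. These leaves are pairwise different. The lists of the inner nodes still contain no names, so we get a barrier.
\end{proof}

\subsection{Complementation}

We prove the first item of the theorem. To make guessing unambiguous, we borrow the cheat sheet idea from query complexity~\cite{ABK,BBGJK}: the input contains a table that says which witnesses must be used.

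An input consists of a sequence of gadgets $G_1,\ldots,G_n$ and a \emph{table}, which is a list of pairs (key, value) of atoms. Each node of a gadget has a second list, and we say that the atoms in it \emph{mark} the node. Let $L$ contain the inputs for which there exist an index $j$ and an atom $b$ such that:
\begin{itemize}
\item the first table entry whose key is the name of the root of $G_j$ has value $b$;
\item the nodes marked by $b$ form a good path in each of $G_1,\ldots,G_{j-1}$, and a barrier in $G_j$.
\end{itemize}

The index $j$ is unique, since it must be the first gadget with a barrier. The table then determines $b$. An automaton guesses $G_j$, and stores its root name and $b$ throughout the run. It searches the table, computes which nodes are marked by $b$, and applies Lemma~\ref{lem:check}. So $L$ has an unambiguous automaton.

Suppose that the complement of $L$ has an automaton with at most $k$ atoms per state. Take $k+1$ gadgets that are $k$-hard and share no atoms. For every set $Z$ of their nodes, add $k+1$ fresh atoms that mark exactly $Z$. Let the table map the root name of each $G_j$ to a fresh atom $e_j$. No gadget has a barrier, so this tree is outside $L$. Fix an accepting run on it, and let $q$ be the state at the top of the table.

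Choose $j$ such that $e_j$ is not in $q$. By Lemma~\ref{lem:plant}, we can give $G_1,\ldots,G_{j-1}$ good paths and $G_j$ a barrier, keeping the tree accepted and the state $q$ unchanged. Let $Z$ be the union of these paths and this barrier. One of the $k+1$ atoms that mark exactly $Z$, call it $b$, is not in $q$. Swap $e_j$ and $b$ in the table. By ($\dagger$) the tree is still accepted, but it now belongs to $L$. This is a contradiction.

\subsection{Separation}

We prove the second item. Suppose that an unambiguous automaton with at most $k$ atoms per state accepts all of $P$ and rejects all of $R$. It rejects every $k$-hard gadget, because otherwise Lemma~\ref{lem:plant} would give an accepted gadget with a barrier.

\begin{claim}
Let $G$ be a rejected gadget, obtained from a $k$-hard gadget by insertions. Let $v$ be an inner node whose list has not been changed. Then the name of some child of $v$ can be inserted into $\lst(v)$ so that the gadget stays rejected.
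\end{claim}

\begin{proof}
Put $m=2k+2$. Let $c_1,\ldots,c_m$ be the names of the children of $v$, and let $e_1,\ldots,e_m$ be the entries of $\lst(v)$. Suppose that, for each $i$, swapping $c_i$ and $e_i$ in this list gives an accepted gadget. Let $q_i$ be the state at the top of the list in its run. This state contains $c_i$ or $e_i$, since otherwise ($\dagger$) would allow us to swap them back.

Each $q_i$ meets at most $k$ of the disjoint sets $\{c_j,e_j\}$. Since $mk<\binom m2$, there are $i\neq j$ such that $q_i$ avoids $\{c_j,e_j\}$ and $q_j$ avoids $\{c_i,e_i\}$. In particular $q_i\neq q_j$. By ($\dagger$), the gadget with both swaps has an accepting run with $q_i$ at the top of the list, and another with $q_j$. This contradicts unambiguity.
\end{proof}

Start with a $k$-hard gadget and apply the claim to its root, then to the child that was chosen, and so on down to a leaf. The result is a rejected gadget with a good path. This contradicts the assumption that all of $P$ is accepted. \qed

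\end{document}
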